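\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[letterpaper,hmargin=1.0in,vmargin=1.0in]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\inv}{\operatorname{inv}}

\begin{document}
\title{Limit Theorems for Monotone Subsequences in Mallows Permutations without Regeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under the Mallows measure with parameter $0<q<1$, a permutation $\pi$ has weight $q^{\inv(\pi)}$. Basu and Bhatnagar proved that the length of the longest increasing subsequence (LIS) is then asymptotically Gaussian, using the regenerative structure of an infinite random permutation.

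We give a short proof that stays with finite permutations. Cutting a Mallows permutation at a fixed position leaves two independent Mallows permutations, and the number of inversions across the cut has bounded second moment. This reduces the theorem to the central limit theorem for bounded independent summands. The same cut gives a short proof of their law of large numbers for the longest decreasing subsequence (LDS).
\end{abstract}

\section{Introduction}
\label{s:intro}
The Mallows measure \cite{Mal57} is a deformation of the uniform measure on the set $\mathcal S_n$ of permutations of $[n]=\{1,\ldots,n\}$. An {\bf inversion} of $\pi\in\mathcal S_n$ is a pair of positions $i<j$ with $\pi(i)>\pi(j)$, and $\inv(\pi)$ counts these pairs. For $q>0$, a random permutation $\Pi$ of $[n]$ is called ${\rm Mallows}(q)$ if
\[
\P(\Pi=\pi)=\frac{q^{\inv(\pi)}}{Z_{n,q}},\qquad Z_{n,q}=\sum_{\tau\in\mathcal S_n}q^{\inv(\tau)}.
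\]
Positions $i_1<\cdots<i_k$ form an {\bf increasing subsequence} of length $k$ if no two of them form an inversion, and a {\bf decreasing subsequence} if every two of them do. We write $L_n$ and $L_n^{\downarrow}$ for the greatest lengths of such subsequences in $\Pi$.

Our purpose is to give an elementary proof of the following central limit theorem, the main result of Basu and Bhatnagar \cite{BB17}.

\begin{maintheorem}
\label{t:clt}
For every $q\in(0,1)$ there are constants $a=a(q)>0$ and $\sigma=\sigma(q)>0$ such that, as $n\to\infty$,
\[
\frac{L_n-an}{\sigma\sqrt n}\Rightarrow\mathcal N(0,1).
\]
\end{maintheorem}

The proof consists of three short lemmas and Lindeberg's theorem. Along the way it shows that the mean and standard deviation of $L_n$ are $an+O(1)$ and $\sigma\sqrt n+O(1)$. The first of the lemmas also yields the other theorem of \cite{BB17}.

\begin{maintheorem}
\label{t:lln}
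For every $q\in(0,1)$, as $n\to\infty$,
\[
\frac{L_n^{\downarrow}}{\sqrt{2\log n/\log q^{-1}}}\to1\quad\text{in probability.}
\]
\end{maintheorem}

\subsection{Background and Related Works}
\label{s:background}
For $q=1$, Baik, Deift and Johansson \cite{BDJ99} showed that $L_n$ has Tracy-Widom fluctuations of order $n^{1/6}$. Borodin, Diaconis and Fulman \cite{BDF10} asked what happens for other $q$. Laws of large numbers with $q\to1$ were obtained by Mueller and Starr \cite{MS13} and by Bhatnagar and Peled \cite{BP15}. The latter also proved $\Var L_n\le n-1$ and found the order of magnitude of $L_n^{\downarrow}$.

The proof of Theorem \ref{t:clt} in \cite{BB17} embeds $\Pi$ in the infinite Mallows permutation of Gnedin and Olshanski \cite{GO10}, and splits that permutation at its regeneration times. The blocks are shown to have lengths of finite variance by solving for the stationary law of a Markov chain and applying Kac's formula. Anscombe's theorem then handles the random number of blocks, and a further estimate handles the last, incomplete block. Pitman and Tang \cite[Proposition 1.4]{PT19} computed the generating function of the block length, which can replace the Markov chain, and the method has been extended to other statistics \cite{He21,HMV22,Dub24}. To our knowledge, all existing proofs of Theorem \ref{t:clt} go through the infinite permutation, its regeneration times, and a limit theorem for randomly stopped sums.

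We need none of these, because we cut at deterministic positions. The pieces are then exactly independent and exactly Mallows, and their number is not random. The LIS is no longer additive over the pieces, but the loss at a cut is at most the number of inversions that cross it, and the law of this number is explicit.

The tools we combine with this observation are known. The factorization in Lemma \ref{l:cut} is the classical one behind the $q$-binomial coefficients \cite[Section 1.7]{Sta12}, and the independence of the pieces appears in \cite[Section 2.1]{BP15}. Controlling a nearly additive quantity by repeated halving, as in Lemma \ref{l:defect}, is a device from the study of the range of a random walk; see Le Gall \cite{LeG86} and Asselah, Schapira and Sousi \cite{ASS18}. Mathieu and Sisto \cite[Theorems 4.1 and 4.2]{MS20} turned it into a general central limit theorem for functionals of i.i.d.\ sequences whose failure of additivity is bounded in $L^2$. Lemma \ref{l:var} uses the standard method of conditioning on everything except many independent local switches. We prove all that we need from these sources. The only results quoted without proof are Euler's product for integer partitions and Lindeberg's theorem.

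\subsection*{Organization of the paper}
Section \ref{s:cut} describes a single cut. Section \ref{s:var} contains two variance estimates. Theorem \ref{t:clt} is deduced in Section \ref{s:clt}, and Theorem \ref{t:lln}, which needs only Section \ref{s:cut}, in Section \ref{s:lln}. Section \ref{s:oc} collects some remarks and questions.

\section{Cutting Mallows Permutations}
\label{s:cut}
Fix $0<q<1$ and let $\Pi$ be a ${\rm Mallows}(q)$ permutation of $[n]$. For an interval $J\subseteq[n]$, the {\bf pattern} $\Pi_J\in\mathcal S_{|J|}$ is the relative order of the entries $\Pi(j)$, $j\in J$. Let $L(J)$ be the length of its LIS, so that $L_n=L([n])$.

Let $p(j)$ be the number of integer partitions of $j$, with $p(0)=1$. Euler's product
\[
F(x)=\sum_{j\ge0}p(j)x^j=\prod_{i\ge1}\frac1{1-x^i}
\]
converges for $0\le x<1$. Hence $F(q)$ is finite, and so is $K=\big(\sum_{j}j^2p(j)q^j\big)^{1/2}$.

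\begin{lemma}
\label{l:cut}
Let $0\le m\le n$, $A=[m]$ and $B=[n]\setminus A$, and let $I_m$ be the number of inversions of $\Pi$ with one position in $A$ and the other in $B$. Then $\Pi_A$, $\Pi_B$ and $I_m$ are independent, $\Pi_A$ and $\Pi_B$ are ${\rm Mallows}(q)$, and
\[
\E I_m^2\le K^2,\qquad \P(I_m=0)\ge 1/F(q).
\]
\end{lemma}

\begin{proof}
A permutation $\pi$ is specified by choosing freely the two patterns $\pi_A,\pi_B$ and the set of values $\pi(A)=\{v_1<\cdots<v_m\}$. Exactly $v_r-r$ of the values in $\pi(B)$ lie below $v_r$, so
\[
I_m=\sum_{r=1}^m(v_r-r),\qquad q^{\inv(\pi)}=q^{\inv(\pi_A)}\,q^{\inv(\pi_B)}\,q^{I_m}.
\]
Each factor depends on just one of the three choices. This proves the independence and identifies the laws of the patterns. It also shows that $\P(I_m=j)=b_jq^j/W$, where $b_j$ counts the sets of values with $I_m=j$ and $W=\sum_jb_jq^j$.

The numbers $v_r-r$ are nonnegative and nondecreasing, so they form a partition of $I_m$, and this partition determines the set. Thus $b_0=1$ and $b_j\le p(j)$, whence $1\le W\le F(q)$. Both bounds follow.
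\end{proof}

Applying the lemma repeatedly, we see that \emph{the patterns of $\Pi$ on disjoint intervals are independent ${\rm Mallows}(q)$ permutations.}

\section{Two Variance Estimates}
\label{s:var}
We write $\sd(X)=\|X-\E X\|_2$ for the standard deviation, which obeys the triangle inequality. The first estimate says that $k$ cuts change the LIS by an amount whose fluctuations are only $O(\sqrt k)$.

\begin{lemma}
\label{l:defect}
Split $[n]$ into intervals $J_1,\ldots,J_k$ and define the {\bf defect} $\Delta=L(J_1)+\cdots+L(J_k)-L_n$. Then
\[
0\le\E\Delta\le Kk,\qquad \sd(\Delta)\le4K\sqrt k.
\]
\end{lemma}

\begin{proof}
If $k=1$ then $\Delta=0$. Otherwise, cut $[n]$ into $A=[m]$ and $B$ between two of the intervals, and put $D=L(A)+L(B)-L_n$. We claim that
\[
0\le D\le I_m.
\]
Indeed, an increasing subsequence of $\Pi$ restricts to increasing subsequences in $A$ and in $B$. Conversely, join an LIS of $A$ to an LIS of $B$. Every inversion in the union crosses the cut, so deleting at most $I_m$ positions makes the union increasing. By Lemma \ref{l:cut}, both $\E D$ and $\sd(D)$ are therefore at most $K$.

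Now $\Delta=\Delta_A+\Delta_B+D$, where $\Delta_A$ and $\Delta_B$ are the defects of the independent Mallows permutations $\Pi_A$ and $\Pi_B$, split along the given intervals. Induction on $k$ gives $0\le\E\Delta\le K(k-1)$.

Let $s_r$ be the supremum of $\sd(\Delta)$ over all $n$ and all splittings into at most $2^r$ intervals. Then $s_0=0$. Placing the cut so that each side receives at most $2^r$ out of at most $2^{r+1}$ intervals, we get
\[
s_{r+1}\le\sqrt2\,s_r+K,\qquad\text{and so}\qquad s_r\le\frac{K\,2^{r/2}}{\sqrt2-1}.
\]
Choosing $r$ with $k\le2^r<2k$ gives $\sd(\Delta)\le(2+\sqrt2)K\sqrt k$.
\end{proof}

The second estimate will show that the constants $a$ and $\sigma$ are positive.

\begin{lemma}
\label{l:var}
Both $\E L_n$ and $\Var L_n$ are at least $c\lfloor n/2\rfloor$, where $c=q(1+q)^{-2}F(q)^{-2}$.
\end{lemma}

\begin{proof}
For $1\le i\le n/2$, call the pair of positions $\{2i-1,2i\}$ {\bf isolated} if its two entries lie above all entries to their left and below all entries to their right. This happens when no inversion of $\Pi$ crosses the cut after $2i$, and no inversion of $\Pi_{[2i]}$ crosses the cut after $2i-2$. By Lemma \ref{l:cut} these events are independent and each has probability at least $1/F(q)$. So the number $N$ of isolated pairs satisfies $\E N\ge\lfloor n/2\rfloor F(q)^{-2}$. Since $L_n\ge N$, the bound on $\E L_n$ follows.

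Switching an isolated pair from increasing to decreasing order adds one inversion, shortens the LIS by exactly one, and does not change which pairs are isolated. Let $\widehat\Pi$ be $\Pi$ with all isolated pairs put in increasing order. Given $\widehat\Pi$, the $N$ pairs are thus switched independently with probability $q/(1+q)$ each, and $L_n$ is a constant minus a ${\rm Bin}(N,q/(1+q))$ variable. Hence
\[
\Var L_n\ge\E\Var(L_n\mid\widehat\Pi)=\frac{q}{(1+q)^2}\,\E N.\qedhere
\]
\end{proof}

\section{Lindeberg's Theorem and the CLT for the LIS}
\label{s:clt}
We use Lindeberg's theorem only for bounded summands, where its hypothesis is immediate.

\begin{theorem}[Lindeberg; see {\cite[Theorem 3.4.5]{Dur10}}]
\label{t:lindeberg}
For each $n$, let $Q_n$ be a finite sum of independent random variables, each bounded in absolute value by a constant $\ell_n$. If $\ell_n/\sd(Q_n)\to0$, then $(Q_n-\E Q_n)/\sd(Q_n)\Rightarrow\mathcal N(0,1)$.
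\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:clt}]
We first find the constants. Put $a_n=\E L_n/n$ and $\sigma_n=\sd(L_n)/\sqrt n$. Split $[km]$ into $k$ intervals of length $m$. The sum of the $L(J_i)$ has mean $km\,a_m$ and standard deviation $\sqrt{km}\,\sigma_m$, so Lemma \ref{l:defect} gives
\[
|a_{km}-a_m|\le K/m,\qquad|\sigma_{km}-\sigma_m|\le4K/\sqrt m.
\]
The same bounds hold with $k$ and $m$ exchanged. Comparing the $k$th and $m$th terms through the $km$th, we see that $(a_n)$ and $(\sigma_n)$ are Cauchy sequences. Their limits $a$ and $\sigma$ are positive by Lemma \ref{l:var}. Letting $k\to\infty$ above, we obtain for all $m$
\begin{equation}
\label{e:moments}
|\E L_m-am|\le K,\qquad|\sd(L_m)-\sigma\sqrt m|\le4K.
\end{equation}

Now split $[n]$ into $O(n^{2/3})$ intervals $J_i$ of length at most $\ell_n=\lceil n^{1/3}\rceil$, and let $Q_n=\sum_iL(J_i)=L_n+\Delta$. Lemma \ref{l:defect} gives $\sd(\Delta)=O(n^{1/3})$, so $\sd(Q_n)\sim\sigma\sqrt n$ by \eqref{e:moments}. The summands of $Q_n$ are independent and bounded by $\ell_n=o(\sqrt n)$. In the identity
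\[
\frac{L_n-an}{\sigma\sqrt n}=\frac{Q_n-\E Q_n}{\sigma\sqrt n}-\frac{\Delta-\E\Delta}{\sigma\sqrt n}+\frac{\E L_n-an}{\sigma\sqrt n},
\]
the first term on the right therefore converges to $\mathcal N(0,1)$ by Theorem \ref{t:lindeberg}. The second tends to $0$ in $L^2$, and the third tends to $0$ by \eqref{e:moments}.
\end{proof}

\section{The Law of Large Numbers for the LDS}
\label{s:lln}
Theorem \ref{t:lln} follows from the two bounds below. The argument for the first is that of Bhatnagar and Peled. The second is a variant of their upper bound \cite[Theorem 1.7]{BP15}, which has the same factor $q^{\binom k2}$ but, for general $q$, a prefactor $n^8$.

\begin{lemma}
\label{l:lds}
For all integers $k\ge2$ and $w\ge1$,
\[
\P(L_n^{\downarrow}<k)\le\exp\Big(-\lfloor n/k\rfloor\,q^{\binom k2}/k!\Big),\qquad
\P(L_n^{\downarrow}\ge k)\le2nq^w+n(2w)^kq^{\binom k2}.
\]
\end{lemma}

\begin{proof}
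The patterns on $\lfloor n/k\rfloor$ disjoint intervals of length $k$ are independent, and each is decreasing with probability $q^{\binom k2}/Z_{k,q}\ge q^{\binom k2}/k!$. This gives the first bound.

For the second, let $R_i$ and $R_i'$ count the inversions in which $i$ is the left and the right position respectively. Cut the pattern on $\{i,\ldots,n\}$ after its first entry. By Lemma \ref{l:cut}, the number $R_i$ of crossing inversions is independent of the pattern on $\{i+1,\ldots,n\}$, which determines $R_{i+1},\ldots,R_n$. So the $R_i$ are independent. For this cut $b_j=1$ for $0\le j\le n-i$, so $R_i$ is a truncated geometric variable and $\P(R_i\ge h)\le q^h$ for integers $h\ge0$. Cutting $\Pi_{[i]}$ before its last entry gives $\P(R'_i\ge h)\le q^h$ in the same way.

If $i_1<\cdots<i_k$ is a decreasing subsequence, then $R_{i_r}\ge k-r$ for every $r$. For a given tuple this has probability at most $q^{\binom k2}$. Moreover, every position in $(i_1,i_k]$ then forms an inversion with $i_1$ or with $i_k$, so $i_k-i_1\le R_{i_1}+R'_{i_k}$. Outside an event of probability at most $2nq^w$, all the $R_i$ and $R_i'$ are less than $w$, and only tuples with $i_k-i_1<2w$ can be decreasing. There are at most $n(2w)^k$ of these.
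\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lln}]
Fix $t>0$, and take $k=\lceil t\sqrt{2\log n/\log q^{-1}}\,\rceil$ and $w=\lceil\log^2n\rceil$. Then $q^{\binom k2}=n^{-t^2+o(1)}$, both $k!$ and $(2w)^k$ are $n^{o(1)}$, and $nq^w\to0$. By Lemma \ref{l:lds}, $\P(L_n^{\downarrow}\ge k)$ tends to $1$ if $t<1$ and to $0$ if $t>1$.
\end{proof}

\section{Concluding Remarks and Open Questions}
\label{s:oc}
We end with two directions that the argument leaves open.

\begin{enumerate}
\item How fast can $q$ approach $1$ before the Gaussian limit is lost? Basu and Bhatnagar suggested that it might persist when $q\to1$ slowly. Since our constants are explicit, this can be confirmed in a modest range.

\begin{remark}
Suppose $q=q_n\in[1/2,1)$ and $(1-q)\log n\to\infty$. Then $(L_n-\E L_n)/\sd(L_n)\Rightarrow\mathcal N(0,1)$. Indeed,
\[
\log F(x)=\sum_{r\ge1}\frac{x^r}{r(1-x^r)}\le\frac2{1-x},\qquad
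K^2\le F(\sqrt q)\,\sup_j\,j^2q^{j/2}\le\frac{16F(\sqrt q)}{(1-q)^2},
\]
so $F(q)$ and $K$ are at most $n^{o(1)}$. With the intervals of length at most $\ell_n$ from Section \ref{s:clt}, Lemmas \ref{l:defect} and \ref{l:var} give $\sd(\Delta)\le n^{1/3+o(1)}$ and $\sd(L_n)\ge n^{1/2-o(1)}$. Thus $\Delta-\E\Delta$ is negligible, $\sd(Q_n)\sim\sd(L_n)$, and Theorem \ref{t:lindeberg} applies to $Q_n$ as before.
\end{remark}

\item Do $a(q)$ and $\sigma(q)$ have closed forms? The regenerative proof expresses them through the moments of a random block. Ours gives instead the approximations \eqref{e:moments}, with explicit errors, in terms of permutations of a fixed size $m$.
\end{enumerate}

\end{document}
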